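# Moments of Gaussian Process and Lévy Walk under Non-instantaneous Resetting and Stochastic Rest: Exact Asymptotics and a Sharp Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle that alternates between movement, return to the origin, and rest is studied for movement and rest times with arbitrary tail exponents $\alpha,\beta>0$. One formula gives the long-time behavior of the mean squared displacement and of the other absolute moments, including the prefactor. We find the necessary and sufficient condition on the rest time for this formula to hold. For power-law tails and a free moment growing as $t^\mu$, it holds for every rest distribution exactly when $2\beta\ge\min(1,\alpha-\mu)$. Below this line the moment can have revivals that exceed the Laplace-transform prediction by a power of $t$. The proof rests on a key renewal theorem with infinite mean that covers nonintegrable response functions and all indices in $(0,1)$. A conjecture of Zhou, Xu and Deng is settled, and their prefactor for ballistic Lévy walks returning at constant speed is corrected.

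## I. Introduction

Stochastic resetting describes motion that is interrupted at random times and begun again from a fixed point. It is used to model foraging around a nest, intermittent search, and restarted algorithms [1,2]. In practice the return takes time, and a pause often follows it.

Transport is usually measured by the mean squared displacement (MSD), which is linear in time for Brownian motion and superlinear or ballistic for Lévy walks [3]. Power-law reset times were studied in [4], pauses after a reset in [5,6], and returns of finite duration in [7–9]. Zhou, Xu and Deng [10] combined the three phases. They calculated the MSD for Brownian motion and for one ballistic Lévy walk, mainly with exponential times and Pareto times of exponent below one. They also conjectured that, for exponential movement times, the Brownian MSD saturates if the mean rest is finite and approximately decreases otherwise.

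These formulas come from expanding a Laplace transform, which in general determines only the time integral of the MSD. A statement at a given time requires a key renewal theorem with infinite mean. When the duration of a cycle has tail index above $1/2$, such theorems are available for integrable response functions [11,12] and for monotone nonintegrable ones [13]. Monotone responses that decay no faster than the tail appear in work on shot noise [14]. For index at most $1/2$, Caravenna and Doney [15] characterized the strong renewal theorem, which governs the integrable case, and named the key renewal theorem as a direction for future work. To our knowledge, no criterion was known for nonintegrable responses in that range. Power-law movement times produce exactly such responses.

In this paper we obtain that criterion and use it to determine the moments of the three-phase process for all tail exponents. The result covers every order of moment, slowly varying corrections, and a family of returns that includes the three in [10].

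Section II defines the model and states the general result. Sections III and IV apply it to Gaussian movement and to Lévy walks, and Section V concludes. The proofs are in the appendices.

## II. Model

A cycle starts at the origin. The particle follows a process $M_t$ for a time $\eta>0$, returns in a time $t_r$, and rests for a time $\xi\ge0$. The variables $M,\eta,\xi$ are independent, and different cycles are independent and identically distributed. At time $u$ after the return begins, the distance from the origin is

$$|M_\eta|\,r(u/t_r),\qquad t_r=c_r|M_\eta|^\nu ,\tag{1}$$

where $\nu\ge0$ and $r:[0,1]\to[0,1]$ is continuous. The returns of [8,10] are the following.

| Return | $\nu$ | $c_r$ | $r(y)$ | $\int_0^1r^2$ |
|---|---|---|---|---|
| constant speed $v$ | $1$ | $1/v$ | $1-y$ | $1/3$ |
| constant acceleration $a$ | $1/2$ | $\sqrt{2/a}$ | $1-y^2$ | $8/15$ |
| harmonic force of frequency $\omega$ | $0$ | $\pi/(2\omega)$ | $\cos(\pi y/2)$ | $1/2$ |

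Write $\sigma=\eta+t_r$ and $T=\sigma+\xi$. Let $F$ be the law of $T$, and let $\bar F,\Psi,\Phi$ be the survival probabilities of $T,\eta,\xi$. For the position $X_t$ and a fixed $q>0$, we study $m(t)=\langle|X_t|^q\rangle$ under two assumptions.

**(a)** $\Psi$ and $\Phi$ are regularly varying with indices $-\alpha<0$ and $-\beta<0$. We also allow $\alpha=\infty$ or $\beta=\infty$, meaning that all moments of that time are finite. The law of $\sigma$ is not concentrated on a shifted lattice.

**(b)** The free moment $w(t)=\langle|M_t|^q\rangle$ is continuous, positive for $t>0$, and regularly varying with index $\mu>0$. All moments of $|M_t|$ are locally bounded in $t$. As $t\to\infty$, the ratio $V(t)=c_r|M_t|^\nu/t$ converges in distribution, with all its moments bounded, under both the original law and the law weighted by $|M_t|^q/w(t)$. The respective limits are denoted by $W_0$ and $W_q$.

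In the examples $\eta$ has a density, which makes $\sigma$ nonlattice.

Summing over the start of the current cycle gives

$$m(t)=\int_{[0,t]}g(t-s)\,U(ds),\qquad U=\sum_{n\ge0}F^{*n},\tag{2}$$

with the response function

$$g(t)=\Psi(t)w(t)+\Big\langle |M_\eta|^q\,r\Big(\frac{t-\eta}{t_r}\Big)^q;\ \eta\le t<\sigma\Big\rangle .\tag{3}$$

Here $\langle Y;E\rangle$ is the mean of $Y$ times the indicator of $E$.

### A. Contribution of one cycle

For $\alpha<\infty$, Appendix B shows that

$$g(t)\sim K_q\,w(t)\Psi(t),\qquad \Pr(\sigma>t)\sim K_0\Psi(t),\tag{4}$$

where

$$K_0=\langle(1+W_0)^\alpha\rangle,\qquad K_q=1+\Big\langle\int_{1/(1+W_q)}^1\alpha y^{\mu-\alpha-1}\,r\Big(\frac{1-y}{yW_q}\Big)^q dy\Big\rangle .\tag{5}$$

For $\alpha=\infty$, both $g(t)$ and $\Pr(\sigma>t)$ decay faster than any power. Define

$$G(t)=\int_0^tg,\quad \Lambda(t)=\int_0^t\bar F,\quad \rho=\max(1+\mu-\alpha,0),\quad \theta=\min(\alpha,\beta,1).\tag{6}$$

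Then $G$ and $\Lambda$ are regularly varying with indices $\rho$ and $1-\theta$. Integration of (3) gives

$$G(\infty)=\int_0^\infty\Psi w\,dt+c_r\langle|M_\eta|^{q+\nu}\rangle\int_0^1r^q\,dy .\tag{7}$$

### B. Long-time behavior of the moments

The asymptotic law in question is

$$m(t)\sim N(t):=\frac{\Gamma(1+\rho)}{\Gamma(\theta+\rho)\Gamma(2-\theta)}\,\frac{G(t)}{\Lambda(t)} .\tag{8}$$

**Theorem.** Assume (a) and (b).

**(i)** If $2\theta+\rho>1$, then (8) holds.

Otherwise $\theta=\beta<\alpha$. Put $h(z)=G(1+z)/[(1+z)\Phi(z)^2]$. Then the following hold.

**(ii)** Equation (8) holds if and only if

$$\lim_{\delta\to0}\limsup_{t\to\infty}\frac{\langle h(t-\xi);\ (1-\delta)t\le\xi\le t\rangle}{h(t)\Phi(t)}=0 .\tag{9}$$

**(iii)** Equation (8) holds for every rest distribution with tail asymptotic to $\Phi$ if and only if $\sup_{z\le t}h(z)=O(h(t))$.

**(iv)** Whether or not (9) holds, $\liminf_{t\to\infty}m/N=1$. For each $\varepsilon>0$, the fraction of $[t,2t]$ on which $|m/N-1|>\varepsilon$ tends to zero. There are constants $b,c>0$ such that, for large $t$,

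$$m(t+b)\ge c\,\Pr(t-1\le\xi\le t).\tag{10}$$

If $2\beta+\rho<1$, then $m(t)=o(\Phi(t))$. No bound $O(e(t)\Phi(t))$ with a fixed $e(t)\to0$ holds for all rest distributions with that tail.

The proof is in Appendices C and D. Equation (10) shows how (8) can fail: if many particles end one long rest at nearly the same time, they move out together. By (iv), such revivals occupy a vanishing fraction of time.

### C. Power-law tails

Let $\Psi\sim(t/\tau_m)^{-\alpha}$, $\Phi\sim(t/\tau_r)^{-\beta}$ and $w\sim w_*t^\mu$. Put $\kappa=K_0\tau_m^\alpha\mathbf 1_{\alpha\le\beta}+\tau_r^\beta\mathbf 1_{\beta\le\alpha}$. All regimes of (8) follow from

$$G\sim\begin{cases}K_qw_*\tau_m^\alpha\,t^\rho/\rho,&\alpha<1+\mu,\\ K_qw_*\tau_m^\alpha\ln t,&\alpha=1+\mu,\\ G(\infty),&\alpha>1+\mu,\end{cases}\qquad \Lambda\sim\begin{cases}\kappa t^{1-\theta}/(1-\theta),&\min(\alpha,\beta)<1,\\ \kappa\ln t,&\min(\alpha,\beta)=1,\\ \langle T\rangle,&\min(\alpha,\beta)>1.\end{cases}\tag{11}$$

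In particular, for $\alpha<1+\mu$ and $\theta<1$,

$$N(t)\sim\frac{\Gamma(1+\mu-\alpha)}{\Gamma(1+\mu-\alpha+\theta)\Gamma(1-\theta)}\,\frac{K_qw_*\tau_m^\alpha}{\kappa}\,t^{\mu-\alpha+\theta}.\tag{12}$$

By (i) and (iii), the tails alone guarantee (8) if and only if

$$\boxed{\,2\beta\ge\min(1,\ \alpha-\mu)\,}\tag{13}$$

Below this line, a sufficient condition for (9) is that, for some $\chi>1-2\beta-\rho$,

$$\Pr(t-z\le\xi\le t)\le C\,\Phi(t)(z/t)^\chi,\qquad 1\le z\le t/2 .\tag{14}$$

Indeed, summing over dyadic ranges of $t-\xi$ bounds the upper limit in (9) by $C\delta^{\chi+2\beta+\rho-1}$. The Pareto law satisfies (14) with $\chi=1$, so (8) holds for it at all $\alpha,\beta$.

The exponent in (14) is sharp. For $0<\chi\le1$, take

$$\xi=J^{1/\chi},\qquad \Pr(J\ge n)=n^{-\beta/\chi},\quad n=1,2,\dots\tag{15}$$

Then $\Phi\sim t^{-\beta}$. The atoms near $t$ have mass of order $t^{-\beta-\chi}$ and spacing of order $t^{1-\chi}$, so (14) holds with this $\chi$. If $\alpha\ne1+\mu$ and $\chi\le1-2\beta-\rho$, a single atom violates (9).

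## III. Gaussian Movement Phase

For Brownian motion and $q=2$ we have $w=2Dt$ and $\mu=1$. For $\nu<2$, assumption (b) holds with $W_0=W_2=0$, so $K_0=K_2=1$.

### A. Exponential movement time

Let $\Psi=e^{-\lambda t}$. Then $|M_\eta|$ is exponential with mean $\sqrt{D/\lambda}$, and (7) becomes

$$G(\infty)=\frac{2D}{\lambda^2}+c_r\Gamma(3+\nu)\Big(\frac D\lambda\Big)^{1+\nu/2}\int_0^1r^2\,dy .\tag{16}$$

For an arbitrary rest distribution, the classical key renewal theorem [20, Sec. XI.1] gives $m(t)\to G(\infty)/\langle T\rangle$. The limit is positive for finite mean rest and zero otherwise. This proves the conjecture of [10] as a statement about limits.

Suppose instead that "approximately decreasing" means asymptotically equivalent to a nonincreasing function. For regularly varying rests with $\beta<1$, we have

$$N(t)\sim\frac{\sin\pi\beta}{\pi}\,\frac{G(\infty)}{t\Phi(t)},$$

and $\int_0^tm\sim\int_0^tN$ by Appendix C. By the monotone density theorem, $m$ is approximately decreasing exactly when $m\sim N$. Hence this stronger reading is true for $\beta>1/2$, and for $\beta\le1/2$ it is equivalent to (9).

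By (15), it has counterexamples for every $\beta<1/2$. For instance, let $\xi=J^5$ with $\Pr(J\ge n)=1/n$. The MSD is of order $t^{-4/5}$ at most times, but by (10) it returns infinitely often to order at least $t^{-2/5}$. Here $g$ is integrable, so (9) is the condition of [15], expressed through the rest time.

### B. Power-law movement time

For $\alpha\le2$ the response is not integrable. If $\beta<\min(\alpha,1)$ and $\alpha<2$, then

$$N(t)\sim\frac{2D\tau_m^\alpha\,\Gamma(2-\alpha)}{\tau_r^\beta\,\Gamma(1-\beta)\Gamma(2-\alpha+\beta)}\,t^{1-\alpha+\beta}.\tag{17}$$

For $\alpha<1$ this is the formula of [10], which is now proved for every rest distribution with this tail. It extends with the same generality up to $\alpha=1+2\beta$ (with $\alpha<2$), and no further.

For example, take $\beta=1/4$. The tails determine the MSD for $\alpha\le3/2$, including the range $5/4<\alpha\le3/2$ where the MSD decays. At $\alpha=7/4$, the rest time (15) with $\chi=1/8$ gives peaks of order at least $t^{-3/8}$, against the prediction $t^{-1/2}$.

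Fractional Brownian motion with Hurst index $H$ and $H\nu<1$ is covered with $\mu=qH$. For $\beta<1/2$, the tails then determine precisely the moments of order $q\ge(\alpha-2\beta)/H$.

## IV. Lévy Walk in the Movement Phase

Consider a symmetric walk with speed $v_0$ whose flight times have survival probability asymptotic to $(t/\tau_0)^{-\gamma}$. Take $q=2$. Since $|M_t|\le v_0t$, the ratio $V(t)$ is bounded for all three returns. It tends to zero for constant acceleration and for the harmonic force, so $K_0=K_2=1$ in those cases.

### A. Exponential movement time

With $\Psi=e^{-\lambda t}$ and $\hat w(\lambda)=\int_0^\infty e^{-\lambda t}w\,dt$, equation (7) reads

$$G(\infty)=\hat w(\lambda)+c_r\langle|M_\eta|^{2+\nu}\rangle\int_0^1r^2\,dy .$$

This constant involves the walk at times of order $1/\lambda$. The long-time moments inserted for it in [10] therefore give an approximation for small $\lambda$. The conclusions of Section III A hold with this value of $G(\infty)$.

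### B. Power-law movement time

We now consider return at constant speed $v$.

For $0<\gamma<1$, the ratio $M_t/(v_0t)$ converges to a Lamperti variable $Z$ with $\langle Z^2\rangle=1-\gamma$ [3,17]. Thus $\mu=2$ and $w_*=(1-\gamma)v_0^2$. Moreover $W_0=W:=v_0|Z|/v$, and $W_2$ is $W$ weighted by $Z^2$.

Substitute $1+u=(1+W)y$ in (5) and integrate by parts. This gives

$$K_2w_*=2v^2\Big\langle(1+W)^\alpha\int_0^W\frac{u\,du}{(1+u)^\alpha}\Big\rangle=\frac{2v^2\langle(1+W)^\alpha-1-\alpha W+(1-\alpha)W^2\rangle}{(1-\alpha)(2-\alpha)},\tag{18}$$

where the last expression is understood by continuity at $\alpha=1,2$. For $\alpha<\min(\beta,1)$, equation (12) becomes

$$\langle X_t^2\rangle\sim\frac{\langle(1+W)^\alpha-1-\alpha W+(1-\alpha)W^2\rangle}{\langle(1+W)^\alpha\rangle}\,v^2t^2 .\tag{19}$$

For $\gamma=1/2$, Ref. [10] gives instead

$$\frac{(2-\alpha)(1-\alpha)}{2}\,\frac{9\pi v+8\alpha v_0}{18\pi v+36\alpha v_0}\,v_0^2t^2 .$$

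That expression results from truncating $K_2$ and $K_0$ at first order in $v_0/v$. The truncation is not asymptotically exact, because the return lasts as long as the movement, up to a factor of order one. As $v\to0$, the coefficient in (19) vanishes like $v^\alpha$, whereas the truncated coefficient stays positive.

At $\alpha=\gamma=1/2$ and $v=v_0$, we have $W=\cos\phi$ with $\phi$ uniform on $(0,\pi/2)$. Hence $\langle\sqrt{1+W}\rangle=4/\pi$, $\langle W\rangle=2/\pi$ and $\langle W^2\rangle=1/2$, and

$$\langle X_t^2\rangle\sim\tfrac3{16}(4-\pi)\,v_0^2t^2 .$$

The truncated value differs from this by less than one percent. For $\beta<\alpha$, inserting (18) in (12) corrects the corresponding formula of [10] in the same way.

For $1<\gamma<2$ and mean flight time $\bar\tau$, the even moments satisfy [18]

$$\langle M_t^j\rangle\sim\frac{j\,\tau_0^\gamma v_0^j}{\bar\tau(j-\gamma)(j+1-\gamma)}\,t^{j+1-\gamma},\qquad j=2,4,\dots$$

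Thus $\mu=3-\gamma$ and $W_0=0$. Since $|M_t|/(v_0t)\in[0,1]$, these moments also determine the weighted limit. It is $W_2=v_0Y/v$, where $Y$ has density

$$\tfrac12(2-\gamma)(3-\gamma)\big[\gamma y^{1-\gamma}-(\gamma-1)y^{2-\gamma}\big],\qquad 0<y<1 .\tag{20}$$

Equations (5), (8) and (11) now give the MSD. Here $K_0=1<K_2$. For $\alpha\le4-\gamma$, a finite return speed therefore increases the leading coefficient, although a typical return takes a negligible fraction of a long movement.

## V. Conclusion

The moments of the three-phase process obey (8) throughout $2\theta+\rho>1$, and elsewhere exactly under condition (9). For power-law tails, the line (13) separates the region in which the tails determine the moment from the region in which the fine structure of the rest distribution matters. In the latter region, revivals can come arbitrarily close to the order $\Phi(t)$.

Slowly varying tails, and returns that last much longer than the preceding movement, lie outside our assumptions.

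## Appendix A: Standard results

We use the uniform convergence theorem, Karamata's integration and Tauberian theorems, and the monotone density theorem [19, Ch. 1].

Write $f^*(t)=\sup_{z\le t}f(z)$. If $f$ is locally bounded and regularly varying with index $x$, then $f^*(t)=t^{\max(x,0)+o(1)}$, and $f^*\sim f$ when $x>0$. Regularly varying tails add under independent summation [20, Sec. VIII.8]. Hence $\bar F\sim\Pr(\sigma>t)+\Phi(t)$ when $\min(\alpha,\beta)<\infty$.

Let $F$ be nonlattice, and let $S_n$ be a sum of $n$ independent variables with law $F$. Suppose that $\bar F$ has index $-\theta\in(-1,0)$, and choose $a_n\ge1$ with $n\bar F(a_n)\to1$. Stone's local limit theorem [19, Sec. 8.4] states that, for each $d>0$,

$$\sup_x\big|a_n\Pr(x<S_n\le x+d)-d\,f_1(x/a_n)\big|\to0 .\tag{A1}$$

Here $f_y$ is the stable density with Laplace transform $\exp[-y\Gamma(1-\theta)s^\theta]$. It is uniformly continuous, and positive on $(0,\infty)$.

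If $F$ has finite mean, or $\bar F$ has index $-1$, the theorems of Blackwell and Erickson [12] give

$$U((t,t+d])\sim d/\Lambda(t),\qquad U([0,t])\sim t/\Lambda(t).\tag{A2}$$

Below, $c$ and $C$ are positive constants that may change from line to line.

## Appendix B: Derivation of (4)

Let $R(x)=r(x)^q\mathbf 1_{x<1}$, and let $\langle\cdot\rangle_s$ be the mean weighted by $|M_s|^q/w(s)$. The second term of (3) equals

$$\int_{(0,t]}w(s)\Big\langle R\Big(\frac{t-s}{sV(s)}\Big)\Big\rangle_s\Pr(\eta\in ds).$$

Set $s=ty$ with $\varepsilon\le y\le1$. On this interval, $\Pr(\eta/t\in dy)/\Psi(t)$ converges weakly to $\alpha y^{-\alpha-1}dy$, and $w(ty)/w(t)\to y^\mu$ uniformly. By (b), the bounded inner mean converges to $\langle R((1-y)/(yW_q))\rangle$ along any sequence $y_t\to y$, except at countably many $y$. After division by $w(t)\Psi(t)$, this range therefore gives the integral in (5), restricted to $y\ge\varepsilon$.

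For $s\le\varepsilon t<t/2$, a contribution requires $t_r>t/2$. Assumption (b) gives, for every $p>0$,

$$\langle|M_s|^q(c_r|M_s|^\nu)^p\rangle\le C(1+s)^p(1+w(s)).$$

Take $p>\alpha$. By Markov's inequality and Karamata's theorem, this range contributes at most $C\varepsilon^{p+\mu-\alpha}w(t)\Psi(t)$ for large $t$. Letting $\varepsilon\to0$ proves the first relation in (4).

The second relation is the same calculation with $q=\mu=0$, $w=1$ and $R=\mathbf 1_{x<1}$.

If $\alpha=\infty$, the displayed bound shows that $\langle(1+|M_\eta|^q)\sigma^p\rangle<\infty$ for all $p$, which gives the stated rapid decay. In all cases, dominated convergence in (3) shows that $g$ is locally bounded and continuous outside a countable set.

## Appendix C: A key renewal theorem with infinite mean

In this appendix, $g\ge0$ is any locally bounded, almost everywhere continuous function with $G(1)>0$ that is regularly varying or $O(t^{-2})$. We denote the index of $G$ by $\rho$, and define $m$ and $N$ by (2) and (8). Karamata's theorem gives

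$$\sup_{[t/2,t]}g\le C\frac{G(1+t)}{1+t},\qquad \sum_{j\le t}\sup_{[j,j+1]}g\le CG(1+t).\tag{C1}$$

The upper and lower step approximations $g_d^\pm$ of mesh $d$ satisfy

$$\lim_{d\to0}\limsup_{t\to\infty}\frac1{G(t)}\int_0^t(g_d^+-g_d^-)=0 .\tag{C2}$$

On a bounded interval this is Riemann integrability. Beyond it, use uniform convergence or the bound $O(t^{-2})$.

When (A2) holds, $\Lambda$ is slowly varying. By (C1), the range $s\le\varepsilon t$ contributes at most $C\varepsilon G(t)/\Lambda(t)$ to (2). By (C2), the rest is asymptotic to $G((1-\varepsilon)t)/\Lambda(t)$. This proves (8) for $\theta=1$.

Now let $F$ be nonlattice with tail index $0<\theta<1$. Define

$$A=\frac1{\bar F},\qquad h_k(t)=A(t)^k\frac{G(1+t)}{1+t},\qquad I(t,\delta)=\int_{[(1-\delta)t,t]}h_2(t-s)F(ds).$$

The function $h_k$ has index $k\theta+\rho-1$. Also $N\sim C_*h_1$, where $C_*=\Gamma(1+\rho)/[\Gamma(\theta+\rho)\Gamma(1-\theta)]$.

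**Proposition.** We have $m\sim N$ if and only if

$$\lim_{\delta\to0}\limsup_{t\to\infty}I(t,\delta)/h_1(t)=0 .\tag{C3}$$

The separation into few and many renewals follows [11,15,16], and the necessity argument adapts the one-big-jump bound of [15]. Sufficiency is obtained from a recursion based on the classical size-biasing identity for sums. Put

$$p_n(t)=\langle g(t-S_n);S_n\le t\rangle,\qquad m_k=\sum_{n\ge0}\binom{n+k-1}{k-1}p_n,$$

so that $m_1=m$.

### 1. Many renewals

We have $\Pr(S_j\le t)\le(1-1/A(t))^j$. Apply this to the first $\lfloor n/2\rfloor$ summands, and apply (A1) and (C1) to the others. With $a_0=1$, the result is

$$p_n(t)\le C\,G(1+t)\,a_n^{-1}e^{-n/(2A(t))}.\tag{C4}$$

If $n/A(t)\to y\in(0,\infty)$, then $a_n/t\to y^{1/\theta}$. The measures $g(z)\,dz/G(t)$ on $[0,t]$, rescaled by $t$, converge weakly to $d(u^\rho)$. For $\rho=0$ this denotes the unit mass at zero. Applying (A1) to $g_d^\pm$ and using (C2), we get

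$$\frac{t\,p_n(t)}{G(t)}\to\Pi(y):=\int_{[0,1]}f_y(1-u)\,d(u^\rho)>0 .$$

By (C4) and dominated convergence, for $0<y_1<y_2\le\infty$,

$$\frac1{h_1(t)}\sum_{y_1<n/A(t)\le y_2}p_n(t)\to\int_{y_1}^{y_2}\Pi(y)\,dy .\tag{C5}$$

Since $\int_0^\infty f_y(x)\,dy=x^{\theta-1}/[\Gamma(\theta)\Gamma(1-\theta)]$, we have $\int_0^\infty\Pi=C_*$. Consequently $\liminf m/N\ge1$. Moreover, $m\sim N$ is equivalent to

$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}\frac{Q_\varepsilon(t)}{h_1(t)}=0,\qquad Q_\varepsilon(t)=\sum_{n\le\varepsilon A(t)}p_n(t).\tag{C6}$$

### 2. The recursion

Define

$$Lf(t)=\frac1{1+t}\int_{[0,t]}s\,f(t-s)F(ds).$$

By exchangeability of the summands,

$$\langle S_n\,g(t-S_n);S_n\le t\rangle=(1+t)\,n\,Lp_{n-1}(t).$$

Splitting according to whether $S_n\le t/2$ gives, for $t\ge1$,

$$nLp_{n-1}(t)\le p_n(t)\le4nLp_{n-1}(t)+\Pr(S_n\le t)\sup_{[t/2,t]}g .\tag{C7}$$

Multiply by $\binom{n+k-1}{k-1}$ and sum, using

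$$n\binom{n+k-1}{k-1}=k\binom{n+k-1}{k},\qquad \sum_n\binom{n+k-1}{k-1}(1-1/A)^n=A^k .$$

Together with (C1) and local boundedness, this yields, for all $t\ge0$,

$$kLm_{k+1}\le m_k\le4kLm_{k+1}+Ch_k .\tag{C8}$$

Fix an integer $k_0\ge3$ with $k_0\theta>1$. The sequence $n^{k_0-1}/a_n$ has index greater than $-1$, and $a_{\lceil A(t)\rceil}\sim t$. Summing (C4) therefore gives

$$m_{k_0}\le Ch_{k_0}.\tag{C9}$$

We will also use $(1+t)^{-1}\int_{[0,t]}s\,F(ds)\le C/A(t)$, which follows from Karamata's theorem.

### 3. Sufficiency

Assume (C3), and fix $\delta$ such that $I(t,\delta)\le h_1(t)$ for large $t$. For $z\le t$ we have $h_{k+1}(z)\le A(t)^{k-1}h_2(z)$. Hence

$$Lh_{k+1}(t)\le\frac C{A(t)}\sup_{[\delta t,t]}h_{k+1}+A(t)^{k-1}I(t,\delta)\le Ch_k(t).$$

Downward induction from (C9), using (C8), gives $m_k\le Ch_k$ for $1\le k\le k_0$.

Next, sum (C7) over $n\le\varepsilon A(t)$, and note that

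$$\sum_{n\le\varepsilon A(t)}np_{n-1}(z)\le\min\{\varepsilon A(t)m_1(z),\ m_2(z)\}.$$

For an arbitrary $\delta\in(0,1)$, use the first bound when $z>\delta t$ and the second when $z\le\delta t$. Then

$$\limsup_{t\to\infty}\frac{Q_\varepsilon(t)}{h_1(t)}\le C_\delta\,\varepsilon+C\limsup_{t\to\infty}\frac{I(t,\delta)}{h_1(t)},$$

with $C$ independent of $\delta$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves (C6).

### 4. Necessity

By (C5), there is $b_0>0$ such that

$$\sum_{A(z)<n\le2A(z)}(n+1)p_n(z)\ge c\,h_2(z),\qquad z\ge b_0 .\tag{C10}$$

Take $\delta<1/2$ with $2\delta^\theta<\varepsilon$, so that $2A(\delta t)+1\le\varepsilon A(t)$ for large $t$. The lower bound in (C7) gives

$$Q_\varepsilon(t)\ge c\int_{b_0\le t-s\le\delta t}h_2(t-s)F(ds).$$

Since $h_2(z+b_0)\ge ch_2(z)$ for all $z\ge0$, it follows that $Q_\varepsilon(t+b_0)\ge cI(t,\delta/2)$ for large $t$. The constant $c$ does not depend on $\varepsilon$ or $\delta$. Thus (C6) implies (C3), and the proposition is proved. ∎

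### 5. Bounds that do not require (C3)

The Laplace transform of $m$ is $\hat g/(1-\hat F)$. Karamata's Tauberian theorem gives $\int_0^tm\sim\int_0^tN$. Combined with $\liminf m/N\ge1$, this implies

$$\int_t^{2t}|m-N|=o(tN(t)).\tag{C11}$$

Since $Lh_{k+1}^*\le Ch_{k+1}^*/A\le Ch_k^*$, the induction (C8)–(C9) always gives $m_k\le Ch_k^*$ for $k\le k_0$.

Suppose that $2\theta+\rho<1$. Then $h_2\to0$ and $h_3^*/A\to0$, so (C8) shows that $m_2$ is bounded and tends to zero. For fixed $z_0$,

$$Lm_2(t)\le F([t-z_0,t])\sup m_2+C\bar F(t)\sup_{z\ge z_0}m_2(z).$$

The first term is $o(\bar F(t))$. The coefficient of $\bar F(t)$ in the second is arbitrarily small for large $z_0$. Also $h_1=h_2\bar F=o(\bar F)$. Equation (C8) therefore gives

$$m(t)=o(\bar F(t)).\tag{C12}$$

## Appendix D: Proof of the theorem

**Part (i).** The case $\theta=1$ was treated in Appendix C. For $\theta<1$,

$$\limsup_{t\to\infty}\frac{I(t,\delta)}{h_1(t)}\le\big[(1-\delta)^{-\theta}-1\big]\limsup_{t\to\infty}\frac{h_2^*(t)}{h_2(t)} .\tag{D1}$$

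If $2\theta+\rho>1$, then $h_2^*\sim h_2$, and (C3) follows. If $\theta=\alpha<1$, then $2\theta+\rho=1+\mu+\alpha>1$. The remaining case therefore has $\theta=\beta<\alpha$. In that case $\bar F\sim\Phi$, and $h/h_2$ is bounded above and below.

**Part (ii).** Let $I_\xi(t,\delta)$ be the numerator in (9). We show that (9) and (C3) are equivalent.

For each $\delta>0$,

$$h^*(t)\Pr(\sigma>\delta t)=o(h(t)\Phi(t)).\tag{D2}$$

Indeed, for $\alpha<\infty$ the ratio of the two sides is $t^{1-\rho-\alpha-\beta+o(1)}$, and $1-\rho-\alpha\le-\mu$. For $\alpha=\infty$, use the rapid decay of $\Pr(\sigma>t)$.

Splitting at $\sigma=z/2$ and using (D2) gives $\langle h(z-\sigma);\sigma\le z\rangle\le Ch(z)$ for all $z\ge0$. Now write $T=\sigma+\xi$ in $I(t,\delta)$ and split at $\sigma=\delta t$. For small $\delta$ we obtain

$$I(t,\delta)\le CI_\xi(t,2\delta)+o(h(t)\Phi(t)).$$

Conversely, choose $b_1$ with $\Pr(\sigma\le b_1)\ge1/2$. On this event $h(z+b_1-\sigma)\ge ch(z)$. Hence $I(t+b_1,2\delta)\ge cI_\xi(t,\delta)$ for large $t$. The two inequalities prove the equivalence.

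**Part (iii).** Sufficiency follows from (D1). For necessity we modify the rest distribution, which leaves $g$ unchanged.

Given $s_n\to\infty$ and $e_n\to0$ with $e_n>0$, pass to a subsequence along which $s_n$ increases and $e_n\Phi(s_n)$ is small and at least halves at each step. Move mass $e_n\Phi(s_n)$ from a fixed bounded interval to $[s_n-1,s_n]$. At a large time $t$, the added tail is at most $2e_n\Phi(t)$, where $n$ is the first index with $s_n>t$. The new tail is therefore still asymptotic to $\Phi$.

If $h^*/h$ is unbounded, there are $z_n\le t_n$ with $h(z_n)/h(t_n)\to\infty$. Uniform convergence forces $z_n/t_n\to0$. Use the construction with

$$s_n=t_n-z_n,\qquad e_n=[h(t_n)/h(z_n)]^{1/2}.$$

For every $\delta$, the ratio in (9) at $t=t_n$ is then eventually at least $c/e_n$. Thus (9) fails.

**Part (iv).** The first two assertions follow from $\liminf m/N\ge1$ and (C11). The bound $m=o(\Phi)$ is (C12).

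By (C8) and (C10), $m\ge Lm_2$ and $m_2\ge ch_2$ on $[b_0,\infty)$. For large $t$, therefore,

$$m(t+b_0+b_1)\ge cF([t-1,t+b_1])\ge c\Pr(t-1\le\xi\le t),$$

which is (10).

Finally, let $e(t)\to0$. We may take $e$ positive and nonincreasing. Apply the construction of part (iii) with $e_n=e(s_n)^{1/2}$. Equation (10) then shows that $m/(e\Phi)$ is unbounded. ∎

## References

1. M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).
2. M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A **53**, 193001 (2020).
3. V. Zaburdaev, S. Denisov, and J. Klafter, Rev. Mod. Phys. **87**, 483 (2015).
4. A. Nagar and S. Gupta, Phys. Rev. E **93**, 060102(R) (2016).
5. M. R. Evans and S. N. Majumdar, J. Phys. A **52**, 01LT01 (2019).
6. A. Masó-Puigdellosas, D. Campos, and V. Méndez, arXiv:1811.06742.
7. A. Masó-Puigdellosas, D. Campos, and V. Méndez, arXiv:1910.09927.
8. A. S. Bodrova and I. M. Sokolov, arXiv:1907.12326.
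9. A. Pal, Ł. Kuśmierz, and S. Reuveni, arXiv:1907.13453.
10. T. Zhou, P. Xu, and W. Deng, arXiv:2105.12571.
11. A. Garsia and J. Lamperti, Comment. Math. Helv. **37**, 221 (1962).
12. K. B. Erickson, Trans. Amer. Math. Soc. **151**, 263 (1970).
13. K. K. Anderson and K. B. Athreya, Ann. Probab. **15**, 388 (1987).
14. A. Iksanov, A. Marynych, and M. Meiners, Stochastic Process. Appl. **124**, 2132 (2014).
15. F. Caravenna and R. Doney, Electron. J. Probab. **24**, no. 72 (2019); arXiv:1612.07635.
16. R. A. Doney, Probab. Theory Relat. Fields **107**, 451 (1997).
17. D. Froemberg, M. Schmiedeberg, E. Barkai, and V. Zaburdaev, Phys. Rev. E **91**, 022131 (2015).
18. A. Rebenshtok, S. Denisov, P. Hänggi, and E. Barkai, Phys. Rev. Lett. **112**, 110601 (2014); Phys. Rev. E **90**, 062135 (2014).
19. N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
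20. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).
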